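\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainresult}{Main result}
\newtheorem*{assumptions}{Assumptions A}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\I}{I}

\title[Invariant Gibbs measures for the Hartree wave equation]{A short proof of the invariance of the Gibbs measure for the three-dimensional wave equation with a Hartree nonlinearity}
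\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann proved that the renormalized Hartree wave equation on $\bT^3$ has global solutions for almost all Gibbsian data and preserves the Gibbs measure. His theorem covers potentials of every order $0<\beta<3$, including those for which the measure is singular with respect to the Gaussian free field. We give a short proof of this theorem. The local theory decomposes the potential dyadically and needs no para-controlled ansatz. Its main estimate is linear in the highest norm. This reduces the global theory to Bourgain's argument for a single Strichartz norm.
\end{abstract}

\maketitle
\tableofcontents

\section*{The problem}

This paper concerns the equation
\begin{equation}\label{eq:a}\tag{a}
(\partial_t^2+1-\Delta)u+{:}(V*u^2)u{:}=0,\qquad (t,x)\in\bR\times\bT^3,
\end{equation}
where $V$ behaves like $|x|^{-(3-\beta)}$ near the origin and the colons denote a renormalization. Bringmann constructed its Gibbs measure in \cite{B1}. Starting from that construction, he proved the following in \cite{B2}.

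\begin{mainresult}[informal version]
For every $0<\beta<3$, equation \eqref{eq:a} has a global flow defined almost everywhere with respect to the Gibbs measure, and this flow preserves the measure.
\end{mainresult}

We start from the same construction and give a new proof. The precise statement is Theorem \ref{thm:main}.

\section{Introduction}

The use of Gibbs measures as a substitute for conservation laws goes back to Bourgain \cite{Bo94,Bo96}. In three dimensions he treated the Schr\"odinger equation with a Hartree nonlinearity for $\beta>2$ \cite{Bo97}. For the defocusing Hartree wave equation, Oh, Okamoto, and Tolomeo \cite{OOT1} covered $\beta>1$ and Bringmann \cite{B2} covered $\beta>0$. The cubic wave equation, which is formally the case $\beta=0$, was settled by Bringmann, Deng, Nahmod, and Yue \cite{BDNY} with a considerably longer argument. We know of no proof for all $\beta>0$ other than that of \cite{B2}.

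We first recall the local methods. One writes $u=z+y+w$, where $z$ is a Gaussian linear wave of regularity $-\frac12-$ and $y$ is the first Picard correction. The interaction of $z$ with the low frequencies of $V*u^2$ limits the regularity of $w$ to $\frac12-$, which is just too little to define $zw$. Following Gubinelli, Koch, and Oh \cite{GKO}, the proof in \cite{B2} splits $w$ into a para-controlled part and a smoother part. It controls the resulting system by counting estimates of orders three to seven, the random tensor estimate of \cite{DNY}, and refined Strichartz estimates. Oh, Wang, and Zine \cite{OWZ} observed that the splitting is unnecessary for the cubic equation with smoothed noise, where $w$ has regularity above $\frac12$. That is not the case for \eqref{eq:a}, and their stochastic estimates build on those of \cite{B2}.

The global difficulty is that the truncated measures converge only weakly, and that the representation of the data as a Gaussian plus a smoother function is not preserved by the flow. The argument in \cite{B2} transports the random structure from one time step to the next. Later works \cite{OOT2,BDNY,LTW} on related equations first bound each truncated flow under its own Gibbs measure, and then compare different truncations by a stability estimate. We follow this later scheme.

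\subsection{Main results and methods}

\begin{assumptions}
The potential $V\colon\bT^3\to\bR$ is even, is bounded below by a positive constant, is smooth away from the origin, and equals $c_\beta|x|^{-(3-\beta)}$ near the origin. Here $0<\beta<3$.
\end{assumptions}

For dyadic $N\ge1$, let $P_N$ be the smooth frequency truncation denoted by $P_{\le N}$ in \cite{B1,B2}. Its symbol $\rho_N$ is a dilate, to a scale $\sim N$, of a fixed even function in $C_c^\infty(\bR^3;[0,1])$ which equals $1$ near the origin. Set
\[
q_N(u)=(P_Nu)^2-\sum_k\frac{\rho_N(k)^2}{\jb k^2},\qquad
\widehat{\cM_Nf}(n)=\sum_k\widehat V(n-k)\frac{\rho_N(k)^2}{\jb k^2}\,\widehat f(n).
\]
The truncated equation is
\begin{equation}\label{eq:nlw}
(\partial_t^2+1-\Delta)u+F_N(u)=0,\qquad F_N(u)=P_N\big[(V*q_N(u))P_Nu-2\cM_NP_Nu\big].
\end{equation}
The nonlinearity is the gradient of $\mathcal V_N(u)=\frac14\int(V*q_N(u))q_N(u)-\int(\cM_NP_Nu)P_Nu$. Let $\mathfrak g$ be the product of the Gaussian free field, with covariance $(1-\Delta)^{-1}$, and white noise. The truncated Gibbs measure $\mu_N$ is the probability measure proportional to $e^{-\mathcal V_N(\phi_0)}\dd\mathfrak g(\phi_0,\phi_1)$.

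Equation \eqref{eq:nlw} decouples into a linear equation and a finite-dimensional system with coercive Hamiltonian. It therefore has a continuous global flow $\Phi_N[t]$ on each space $\cH^s=H^s\times H^{s-1}$, and this flow preserves $\mu_N$ by Liouville's theorem.

We quote the construction of the limiting measure. It is \cite[Theorem 1.1]{B1}, after taking the product with white noise, and it is also the starting point of \cite{B2}.

\begin{theorem}[Gibbs measures \cite{B1}]\label{thm:measure}
Let $\kappa>0$ and $\alpha=\min(\beta,\frac12)$. The measures $\mu_M$ converge weakly on $\cH^{-1/2-\kappa}$ to a probability measure $\mu_\infty$. There are constants $C\ge1$ and $0<\sigma<1$, and random variables $\xi,\psi_M$ on a probability space $(\Omega,\bP)$, such that:
\begin{enumerate}
\item $\xi$ has law $\mathfrak g$, and $\sup_M\bE\|\psi_M\|_{\cH^{(1+\alpha)/2}}^p<\infty$ for all $p<\infty$;
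\item the law $\nu_M$ of $\xi+\psi_M$ satisfies $\mu_M(E)\le C\nu_M(E)^\sigma$ for all $M$ and all Borel sets $E$.
\end{enumerate}
\end{theorem}

It is also shown in \cite{B1} that $\mu_\infty\perp\mathfrak g$ for $\beta<\frac12$. We prove the following, which is \cite[Theorem 1.3]{B2}.

\begin{theorem}[Global well-posedness and invariance]\label{thm:main}
Let $V$ satisfy Assumptions A and let $\kappa>0$. There is a Borel set $\mathcal S\subseteq\cH^{-1/2-\kappa}$ with $\mu_\infty(\mathcal S)=1$ such that:
\begin{enumerate}
\item for all $\phi\in\mathcal S$ and $t\in\bR$, the limit $\Phi_\infty[t]\phi=\lim_{N\to\infty}\Phi_N[t]\phi$ exists in $\cH^{-1/2-\kappa}$;
\item $\Phi_\infty[t]_\#\mu_\infty=\mu_\infty$ for all $t\in\bR$.
\end{enumerate}
\end{theorem}

The proof also gives a polynomial rate of convergence, locally uniformly in time. It rests on three observations.

\emph{Decomposing the potential.} We write $V=\sum_RV_R$ with $V_R$ at frequency $R$, and bound each piece of the nonlinearity twice. The first bound treats $V_R*$ as an average of translations. It only involves pointwise products and gains a small power of $R$. The second bound loses $R^8$, but has room in every other respect. Geometric means of the two give the exponents needed in the Bourgain spaces, the product $zw$, and the convergence in $N$. The remainder $w$ is never split.

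\emph{One counting estimate.} Because of the gain in $R$, the stochastic objects need only be bounded up to an $\eps$-power of the largest frequency. With this allowance, the product rule for Wick products reduces the quartic, quintic, and septic objects to two contractions of $y$. These follow from a count in a single frequency variable.

\emph{A continuation criterion.} Our estimate for $w$ is linear in its highest norm, with a coefficient controlled by a Strichartz norm. So the expansion $u=z+y+w$ persists for as long as the Duhamel integral of $F_N(u)$ is bounded in that norm. This quantity does not refer to $z$ and is subadditive in time, so Bourgain's argument bounds it. No random structure has to be transported in time.

\begin{remark}
Besides Theorem \ref{thm:measure}, we use only the general facts quoted in Sections \ref{sec:xsb} and \ref{sec:gauss}. No estimate from \cite{B2} is assumed, but several ideas are borrowed. The expansion $z+y+w$, the inclusion of $zw$ in the norm of $w$, and the reduction of lattice counting to a volume bound appear in \cite{B2}. The sine cancellation in Proposition \ref{prop:sine} was discovered in \cite{GKO}. Propositions \ref{prop:objects} and \ref{prop:matrix} are counterparts of estimates in \cite{B2,OWZ}. The second uses the tensor norms of \cite{DNY}, reached through decoupling and the non-commutative Khintchine inequality as in \cite{Ka}. Global bounds for a truncated flow were obtained from invariance and a Gronwall argument in \cite{OOT2}, and by way of a nonlinear smoothing estimate in \cite{BDNY}.
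\end{remark}

\subsection{Overview}
Sections \ref{sec:local} and \ref{sec:global} deduce Theorem \ref{thm:main} from a master estimate, Proposition \ref{prop:master}. Section \ref{sec:tools} collects tools. Sections \ref{sec:objects} and \ref{sec:operators} contain all the Gaussian estimates. The master estimate is proved in Section \ref{sec:proof}.

\subsection{Notation}
The torus carries normalized measure. We write $\jb n=(1+|n|^2)^{1/2}$, $n_{12}=n_1+n_2$ and so on, and $\tau_hf=f(\cdot-h)$. The letters $J,K,L,M,N,R$ denote dyadic integers. Put $\Pi_1=P_1$, $\Pi_R=P_R-P_{R/2}$, and $V_R=\Pi_RV$. Since $\|V-\tau_hV\|_{L^1}\lesssim|h|^\alpha$, we have
\begin{equation}\label{eq:V}
\|V_R\|_{L^1}\lesssim R^{-\alpha}.
\end{equation}
Replacing $V$ by $V_R$ in $F_N$ and $\cM_N$ defines $F_{N,R}$ and $\cM_{N,R}$. We fix
\[
\eta=\frac{\alpha}{1000},\qquad \ell=\Big\lceil\frac9\eta\Big\rceil,\qquad\delta=\frac{\alpha}{8\ell}\le\frac\eta{100},\qquad b=\frac12+\eta,\qquad b'=\frac12-2\eta .
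\]
We also fix an arbitrary $T\ge1$. All time norms are taken over $[0,T]$, and $\cJ$ denotes a subinterval of $[0,T]$. Exponents $C,c,\theta>0$ depend only on $\beta$, and $C,c$ may change from line to line. The number $\eps>0$ is arbitrarily small and may also change. Implicit constants may depend on $V$, $T$, $\eps$, and the order $p$ of a moment, but never on a frequency scale.

We write $\vec f=(f,\partial_tf)$, denote the linear wave with data $\psi$ by $S\psi$, and set
\[
\I[g](t)=\int_0^t\frac{\sin((t-t')\jb\nabla)}{\jb\nabla}g(t')\dd t',\qquad
\|f\|_{X^{s,r}}=\big\|\jb n^s\jb{|\lambda|-\jb n}^r\widetilde f(\lambda,n)\big\|_{L^2_\lambda\ell^2_n},
\]
where $\widetilde f$ is the space-time Fourier transform. For a function on $[0,T]$ we take the infimum over all extensions if $r>0$, and the extension by zero if $r\le0$.

\section{Local theory}\label{sec:local}

\subsection{Ansatz}
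Let $u_N$ solve \eqref{eq:nlw} with data $\phi=\xi+\psi$. Here $\psi\in\cH^{(1+\alpha)/2}$ may depend on $\xi$ in any way. Define
\[
z=S\xi,\qquad y_N=-\I[F_N(z)],\qquad G_N(w)=F_N(z+y_N+w)-F_N(z).
\]
Then $u_N=z+y_N+w_N$ with $w_N=S\psi-\I[G_N(w_N)]$. Instead of restricting norms to short intervals, we switch off the forcing at a time $t\in[0,T]$:
\[
y_N^t=-\I[1_{[0,t]}F_N(z)],\qquad w_N^t=S\psi-\I[1_{[0,t]}G_N(w_N)].
\]
These are functions on all of $[0,T]$. Since $w_N^{t'}=w_N$ on $[0,t']$,
\begin{equation}\label{eq:increment}
w_N^{t'}-w_N^t=-\I\big[1_{[t,t']}G_N(w_N^{t'})\big],\qquad t\le t'.
\end{equation}
Let $D_K(f,g)=P_{2K}f\cdot P_{2K}g-P_Kf\cdot P_Kg$. We use the two norms
\begin{align*}
\|w\|_W&=\|w\|_{X^{1/2-\delta,b}}+\|\vec w\|_{L^\infty\cH^{1/2-\delta}}+\sup_KK^\eta\|D_K(z,w)\|_{L^2H^{-4}},\\
\|w\|_\St&=\|w\|_{L^\infty H^\eta}+\|\jb\nabla^{-\delta}w\|_{L^4L^4}.
\end{align*}
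The last term in $\|w\|_W$ says that $P_Kz\cdot P_Kw$ converges as a distribution at a polynomial rate. By the Strichartz estimate \eqref{eq:strichartz}, $\|w\|_\St\lesssim\|w\|_W$.

\subsection{Master estimate}

\begin{proposition}[Master estimate]\label{prop:master}
There are $\theta>0$ and random variables $A_N=A_N(\xi)\ge2$, with $\sup_N\bE A_N^p<\infty$ for all $p<\infty$, such that almost surely the following hold for all $N\le M$, all $\cJ$ and $\psi$, and all $w,w'$ of finite $W$-norm.
\begin{enumerate}[(i)]
\item The explicit terms satisfy
\[
\|S\psi\|_W\lesssim A_N\|\psi\|_{\cH^{(1+\alpha)/2}},\qquad\sup_t\|y_N^t\|_\St\lesssim A_N^C,\qquad\|\vec y_N-\vec y_M\|_{L^\infty\cH^\eta}\lesssim(A_NA_M)^CN^{-\theta}.
\]
\item The nonlinearity satisfies
\[
\|\I[1_\cJ G_N(w)]\|_W\lesssim|\cJ|^\theta A_N^C(1+\|w\|_\St)^3(1+\|w\|_W).
\]
\item If $\|w'-w\|_W\le1$, then
\[
\|\I[1_\cJ(G_N(w')-G_M(w))]\|_W\lesssim|\cJ|^\theta(A_NA_M)^C(1+\|w\|_W)^C\big(\|w'-w\|_W+N^{-\theta}\big).
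\]
\end{enumerate}
\end{proposition}

The forcing $G_N(w_N)$ is continuous and has frequencies $\lesssim N$. Hence $\|w_N^t\|_W$ is finite, by (i), \eqref{eq:duhamel}, and \eqref{eq:DK}. By (ii) with $w=w_N$, the map $t\mapsto w_N^t$ is continuous in the $W$-norm.

\subsection{Local bounds and continuation}
For any datum $\phi$, let $u_N$ be the corresponding solution and put
\[
\Lambda_N(\tau,\phi)=\sup_{0\le t\le\tau}\big\|\I[1_{[0,t]}F_N(u_N)]\big\|_\St .
\]
This depends only on $\phi$, and not on a decomposition $\phi=\xi+\psi$.

\begin{proposition}[Local bound and continuation criterion]\label{prop:continuation}
There is $C_0\ge1$ such that, if $A$ is sufficiently large and $A_N+\|\psi\|_{\cH^{(1+\alpha)/2}}\le A$, then $\phi=\xi+\psi$ has the following properties.
\begin{enumerate}[(a)]
\item $\Lambda_N(\tau,\phi)\le A^{C_0}$ for $\tau\le A^{-C_0}$.
\item If $\Lambda_N(T,\phi)\le A$, then $\sup_{t\le T}\|w_N^t\|_W\le\exp(A^{C_0})$.
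\end{enumerate}
\end{proposition}

\begin{proof}
We have $\|S\psi\|_W\lesssim A^2$, $\|y_N^t\|_\St\lesssim A^C$, and
\begin{equation}\label{eq:identity}
\I[1_{[0,t]}F_N(u_N)]=S\psi-y_N^t-w_N^t .
\end{equation}
While $\|w_N^t-S\psi\|_W\le1$, estimate (ii) and \eqref{eq:increment} give $\|w_N^t-S\psi\|_W\lesssim t^\theta A^C$. By continuity, the first bound persists for $t\le A^{-C_0}$. With \eqref{eq:identity}, this proves (a).

In case (b), \eqref{eq:identity} gives $\|w_N^t\|_\St\lesssim A^C$ for all $t\le T$. For $0\le t'-t\le A^{-C}$, with a larger $C$, estimate (ii) then yields
\[
\|w_N^{t'}\|_W\le\|w_N^t\|_W+\tfrac12\big(1+\|w_N^{t'}\|_W\big).
\]
So $1+\|w_N^t\|_W$ at most doubles in each of $\lceil TA^C\rceil$ steps.
\end{proof}

\subsection{Stability theory}

\begin{proposition}[Stability]\label{prop:stability}
There is $C_1\ge1$ such that the following holds for sufficiently large $B$. If $N\le M$ and
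\[
A_N,\ A_M,\ \sup_{t\le T}\|w_M^t\|_W\le B,\qquad\exp(B^{C_1})\le N^{\theta/2},
\]
then $\|\vec u_N-\vec u_M\|_{L^\infty\cH^\eta}\le N^{-\theta/2}$.
\end{proposition}

\begin{proof}
The function $d(t)=\|w_N^t-w_M^t\|_W$ is continuous, and $d(0)=0$. If $d(t')\le1$ and $0\le t'-t\le B^{-C}$, then (iii) and \eqref{eq:increment} give
\[
d(t')\le d(t)+\tfrac12\big(d(t')+N^{-\theta}\big).
\]
Hence $d\le2^{\lceil TB^C\rceil}N^{-\theta}$ for as long as $d\le1$. If $C_1$ is large, this bound is less than $1$, so it holds on $[0,T]$. It remains to add the bound for $y_N-y_M$ from (i).
\end{proof}

\section{Global theory}\label{sec:global}

\subsection{Global well-posedness}

\begin{proposition}[Comparison of the truncated flows]\label{prop:global}
For every $T\ge1$ and $\eps>0$ there is $N_0$ such that, for all $M\ge N_0$,
\[
\mu_M\Big(\sup_{|t|\le T}\|\Phi_N[t]\phi-\Phi_M[t]\phi\|_{\cH^\eta}\le N^{-\theta/2}\ \text{ for all }N_0\le N\le M\Big)\ge1-\eps.
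\]
\end{proposition}

\begin{proof}
The reflection $(\phi_0,\phi_1)\mapsto(\phi_0,-\phi_1)$ preserves $\mu_M$ and reverses time. So it suffices to treat $t\in[0,T]$.

\emph{Step 1: Change of measure.} Let $f_M=\mathrm d\mu_M/\mathrm d\nu_M$ and $\bP_M=f_M(\xi+\psi_M)\,\bP$. Under $\bP_M$, the datum $\phi=\xi+\psi_M$ has law $\mu_M$. Since $\nu_M(f_M>\lambda)\le\lambda^{-1}$, every event $E\subseteq\Omega$ satisfies
\[
\bP_M(E)\le\lambda\bP(E)+\mu_M(f_M>\lambda)\le\lambda\bP(E)+C\lambda^{-\sigma}.
\]
Taking $\lambda=\bP(E)^{-1/2}$ gives $\bP_M(E)\lesssim\bP(E)^{\sigma/2}$. Therefore, for every $p$ and uniformly in $N$ and $M$,
\begin{equation}\label{eq:tails}
\bP_M\big(A_N+\|\psi_M\|_{\cH^{(1+\alpha)/2}}>A\big)\lesssim A^{-p}.
\end{equation}

\emph{Step 2: Bourgain's argument.} Let $A$ be large, $m=\lceil TA^{C_0}\rceil$, and $\tau=T/m$. By \eqref{eq:tails} and Proposition \ref{prop:continuation}(a), we have $\mu_M(\Lambda_M(\tau,\cdot)>A^{C_0})\lesssim A^{-p}$.

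Split $1_{[0,t]}F_M(u_M)$ at the times $j\tau$. The Duhamel integral of the piece starting at $j\tau$ vanishes before $j\tau$. Afterwards it is a time translate of one of the functions in the definition of $\Lambda_M(\tau,\Phi_M[j\tau]\phi)$. Thus
\[
\Lambda_M(T,\phi)\le\sum_{j=0}^{m-1}\Lambda_M(\tau,\Phi_M[j\tau]\phi).
\]
Since $\Phi_M$ preserves $\mu_M$, it follows that $\mu_M(\Lambda_M(T,\cdot)>mA^{C_0})\lesssim mA^{-p}$. Take $p>C_0$ and $A$ large, and apply Proposition \ref{prop:continuation}(b) with $mA^{C_0}$ in place of $A$. We obtain a number $B_0$, independent of $M$, such that
\[
\bP_M\Big(A_M\le B_0\ \text{ and }\ \sup_{t\le T}\|w_M^t\|_W\le B_0\Big)\ge1-\eps/2.
\]

\emph{Step 3: Stability.} Let $B(N)=(\frac\theta2\log N)^{1/C_1}$. By \eqref{eq:tails}, $\bP_M(A_N>B(N))\lesssim(\log N)^{-2}$, which is summable over dyadic $N$. Choose $N_0$ so large that $B(N_0)\ge B_0$ and the sum over $N\ge N_0$ is at most $\eps/2$. Now apply Proposition \ref{prop:stability} with $B=B(N)$.
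\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Consider
\[
E_{N,T}=\Big\{\phi:\ \sup_{|t|\le T}\|\Phi_{2N}[t]\phi-\Phi_N[t]\phi\|_{\cH^\eta}\le2N^{-\theta/2}\Big\}.
\]
This set is closed in $\cH^{-1/2-\kappa}$, because the truncated flows are continuous and the $\cH^\eta$-norm is lower semicontinuous. By Proposition \ref{prop:global}, $\mu_M(\bigcap_{N_0\le N\le N_1}E_{N,T})\ge1-\eps$ whenever $M\ge2N_1$. By weak convergence, the same bound holds for $\mu_\infty$. Letting $N_1\to\infty$ and then $\eps\to0$ shows that the Borel set
\[
\mathcal S=\bigcap_{T\in\mathbb N}\ \bigcup_{N_0}\ \bigcap_{N\ge N_0}E_{N,T}
\]
has full measure. For $\phi\in\mathcal S$, the sequence $\Phi_N[t]\phi$ is Cauchy, locally uniformly in $t$.
\end{proof}

\subsection{Invariance}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $f$ be bounded and Lipschitz on $\cH^{-1/2-\kappa}$, let $|t|\le T$, and let $N_0\le N\le M$. By the invariance of $\mu_M$ and Proposition \ref{prop:global},
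\[
\Big|\int(f\circ\Phi_N[t]-f)\dd\mu_M\Big|=\Big|\int(f\circ\Phi_N[t]-f\circ\Phi_M[t])\dd\mu_M\Big|\le\operatorname{Lip}(f)N^{-\theta/2}+2\eps\|f\|_\infty.
\]
Let $M\to\infty$, using that $f\circ\Phi_N[t]$ is continuous. Then let $N\to\infty$, using dominated convergence, and finally let $\eps\to0$. This gives $\int f\circ\Phi_\infty[t]\dd\mu_\infty=\int f\dd\mu_\infty$.
\end{proof}

The rest of the paper proves Proposition \ref{prop:master}. Only the Gaussian $\xi$ is involved from now on.

\section{Ingredients and tools}\label{sec:tools}

\subsection{Bourgain spaces}\label{sec:xsb}
We use the standard estimates
\begin{gather}
\|S\psi\|_{X^{s,b}}\lesssim\|\psi\|_{\cH^s},\qquad\|f\|_{L^\infty H^s}+\|\jb\nabla^{s-1/2}f\|_{L^4L^4}\lesssim\|f\|_{X^{s,b}},\label{eq:strichartz}\\
\|f\|_{X^{s,b}}+\|\vec f\|_{L^\infty\cH^s}\lesssim|\cJ|^\eta\|g\|_{X^{s-1,-b'}}\qquad\text{for }f=\I[1_\cJ g].\label{eq:duhamel}
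\end{gather}
They combine the $L^4$ Strichartz estimate, which holds on $\bT^3$ by finite speed of propagation, with the transference, energy, and time localization estimates in \cite[Section 2.6]{Tao}. The sharp cutoff is allowed because $-\frac12<b-1<-b'<0$.

H\"older's inequality gives $\|g\|_{X^{s,-b'}}\lesssim\|g\|_{X^{s,-b}}^{b'/b}\|g\|_{L^2H^s}^{1-b'/b}$. Since $1-b'/b\le6\eta$ and $50\eta\le\alpha/4$,
\begin{equation}\label{eq:interpolation}
\|g\|_{X^{s,-b}}\le R^{-\alpha/2}\ \text{ and }\ \|g\|_{L^2H^s}\le R^8\qquad\Longrightarrow\qquad\|g\|_{X^{s,-b'}}\lesssim R^{-\alpha/4}.
\end{equation}

\subsection{Product estimates}
Let $\|f\|_\cB=\sum_JJ^{-1/2}\|\Pi_Jf\|_{L^\infty}$. The symbol of $D_K$ is
\[
m_K(n,n')=\rho_{2K}(n)\rho_{2K}(n')-\rho_K(n)\rho_K(n').
\]
On its support, $\max(\jb n,\jb{n'})\sim K$.

\begin{lemma}
For $|s|,|s'|\le1$ and functions on $\bT^3$,
\begin{gather}
\|D_K(f,g)\|_{H^{-4}}\lesssim K^{-s-s'}\|f\|_{H^s}\|g\|_{H^{s'}},\label{eq:DK}\\
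\|V_R*f\|_{H^4}\lesssim R^8\|f\|_{H^{-4}},\qquad\|fg\|_{H^s}\lesssim\|f\|_{H^4}\|g\|_{H^s},\label{eq:crude}\\
\Big|\int fg_1g_2\Big|\lesssim\|f\|_\cB\|g_1\|_{H^{1/2}}\|g_2\|_{H^{1/2}},\qquad
\Big|\int fg_1g_2g_3\Big|\lesssim\|f\|_\cB\sum_i\|g_i\|_{H^{1/2}}\prod_{j\ne i}\|g_j\|_{L^4}.\label{eq:besov}
\end{gather}
\end{lemma}

\begin{proof}
If $m_K(n,k-n)\ne0$, then $K/\jb k\lesssim\jb n,\jb{k-n}\lesssim K$. By Cauchy--Schwarz, the $k$-th Fourier coefficient of $D_K(f,g)$ is $\lesssim\jb k^2K^{-s-s'}\|f\|_{H^s}\|g\|_{H^{s'}}$. This gives \eqref{eq:DK}. For \eqref{eq:crude}, use $|\widehat V_R|\lesssim1$ and $\sum_k\jb k|\widehat f(k)|\lesssim\|f\|_{H^4}$.

For \eqref{eq:besov}, let $c_0$ be a small negative power of two, and put $P_{c_0J}=0$ if $c_0J<1$. Then $\Pi_Jf$ is orthogonal to $\prod_iP_{c_0J}g_i$. The difference $\prod_ig_i-\prod_iP_{c_0J}g_i$ telescopes into terms containing a factor $g_i-P_{c_0J}g_i$, whose $L^2$-norm is $\lesssim J^{-1/2}\|g_i\|_{H^{1/2}}$. Apply H\"older's inequality and sum over $J$.
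\end{proof}

\subsection{Counting estimate}

\begin{lemma}\label{lem:count}
Let $k\in\bZ^3$ and $\lambda\in\bR$. Let $E$ be the set of $n\in\bZ^3$ with $|\lambda\pm\jb n\pm\jb{k-n}|\le1$, for any fixed choice of the two signs. Then
\begin{equation}\label{eq:count}
\sum_{n\in E}\jb n^{-2-\eps}\jb{k-n}^{-1}\lesssim\jb k^{-1},\qquad\sum_{n\in E}\jb n^{-2}\jb{k-n}^{-2}\lesssim\jb k^{-2+\eps}.
\end{equation}
\end{lemma}

\begin{proof}
The case $k=0$ is clear. Otherwise, compare the first sum with an integral over $x\in\bR^3$, which is possible because the phase is Lipschitz. In the coordinates $r=|x|$, $s=|k-x|$, the volume element is $2\pi|k|^{-1}rs\dd r\dd s$. So the sum is
\[
\lesssim|k|^{-1}\int_0^\infty\!\!\int_0^\infty\jb r^{-1-\eps}\,1\{|\lambda\pm r\pm s|\le5\}\dd s\dd r\lesssim|k|^{-1}.
\]
In the second sum we may assume $|n|\le|k-n|$, by symmetry. Then $\jb{k-n}^{-1}\lesssim\jb n^{-\eps}\jb k^{-1+\eps}$, and the first bound applies.
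\end{proof}

We also use three elementary sums, which hold uniformly in $k$:
\begin{equation}\label{eq:sums}
\begin{gathered}
\sum_n\frac1{\jb n^2\jb{k-n}^2}\lesssim\frac1{\jb k},\qquad\sum_n\frac{|m_K(n,k-n)|}{\jb n^2\jb{k-n}^2}\lesssim\frac1K,\\
\sum_{|n|\lesssim K}\Big(\frac1{\jb n^2\jb{k-n}}+\frac1{\jb n\jb{k-n}^2}\Big)\lesssim\log(2K).
\end{gathered}
\end{equation}
Finally, if $g\in L^2(\bR)$ is supported in $[0,T]$, Sobolev's inequality gives
\begin{equation}\label{eq:sampling}
\sum_{j\in\bZ}\ \sup_{|\lambda-j|\le1}|\widehat g(\lambda)|^2\lesssim\|\widehat g\|_{H^1}^2\lesssim\|g\|_{L^2}^2.
\end{equation}

\subsection{Gaussian calculus}\label{sec:gauss}
For $\bn=(n,\pm)$, put $\omega=\pm\jb n$. Then
\[
z(t,x)=\sum_\bn\frac{\gamma_\bn}{\sqrt2\jb n}\,e^{i(n\cdot x+\omega t)},
\]
where the $\gamma_{(n,+)}$ are independent standard complex Gaussians and $\gamma_{(n,-)}=\overline{\gamma_{(-n,+)}}$. We write $\diamond$ for the Wick product. The following facts concern polynomials of bounded degree in these Gaussians; see \cite[Chapters 3--5]{Ja}.

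\begin{enumerate}[(G1)]
\item \emph{Hypercontractivity.} If $Q$ takes values in a Hilbert space, then $\|Q\|_{L^p(\Omega)}\lesssim\|Q\|_{L^2(\Omega)}$ for all $p<\infty$.
\item \emph{Isometry.} We have $\bE\|\sum a(\bn_1,\dots,\bn_d)\,\gamma_{\bn_1}\diamond\dots\diamond\gamma_{\bn_d}\|^2\le d!\sum\|a\|^2$ for Hilbert-valued kernels $a$, with equality if $a$ is symmetric.
\item \emph{Decoupling.} For random fields $Q_1,Q_2$ and any Hilbert seminorm, $\bE\|Q_1\diamond Q_2\|^2\lesssim\bE\|Q_1Q_2^*\|^2$, where $Q_2^*$ is an independent copy of $Q_2$. Indeed, for homogeneous components both products have as kernel the tensor product of the two symmetric kernels. So (G2) applies, and the components of $Q_1Q_2^*$ are mutually orthogonal.
\item \emph{Product rule.} For $\zeta$ in the first chaos, let $\partial_\zeta$ be the derivation with $\partial_\zeta\gamma_\bn=\bE[\zeta\gamma_\bn]$. It obeys the Leibniz rule for both the ordinary and the Wick product, and $\zeta Q=\zeta\diamond Q+\partial_\zeta Q$. For random fields we apply this at each point $(t,x)$.
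\end{enumerate}

We also need the non-commutative Khintchine inequality; see \cite[Theorem 1.5]{Tr}. If $g_j$ are independent standard real Gaussians and $\mathsf A_j$ are $d_1\times d_2$ matrices, then, in the operator norm,
\begin{equation}\label{eq:nck}
\Big(\bE\Big\|\sum_jg_j\mathsf A_j\Big\|^p\Big)^{1/p}\lesssim\sqrt{\log(d_1+d_2)}\,\max\Big(\Big\|\sum_j\mathsf A_j\mathsf A_j^*\Big\|,\Big\|\sum_j\mathsf A_j^*\mathsf A_j\Big\|\Big)^{1/2}.
\end{equation}

\section{Explicit stochastic objects}\label{sec:objects}

A \emph{multiplier at scale $K$} is a deterministic Fourier multiplier whose symbol is bounded by $1$ and supported in $|n|\lesssim K$. An example is $\tau_hP_K$. A \emph{Gaussian wave at scale $K$} is the image of $z$ under such a multiplier. In this section and the next, $\zeta,\zeta_1,\zeta_2$ are Gaussian waves at scale $K$, and
\[
Z=\zeta_1\diamond\zeta_2=\zeta_1\zeta_2-\bE[\zeta_1\zeta_2].
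\]
All bounds are uniform in the multipliers. The fields formed from $z$ below have laws that are invariant under spatial translations.

\subsection{Quadratic and cubic objects}

\begin{lemma}\label{lem:white}
Let $Q$ be a polynomial random field of bounded degree, let $U$ be a finite measure on $\bT^3$, and let $g(t)$ be deterministic with $|g|\le1$. Then, uniformly in $K$,
\[
\bE\Big|\int_0^Tg(t)\,\big((U*Z)\diamond Q\big)^\wedge(t,k)\dd t\Big|^2\lesssim\sum_n|\widehat U(k-n)|^2\jb{k-n}^{-2+\eps}\,\bE\|\widehat Q(\cdot,n)\|_{L^2_t}^2.
\]
\end{lemma}

\begin{proof}
Let $f\in L^2(0,T)$ be deterministic. We use (G2), group the terms according to the integer part of $\omega_1+\omega_2$, and apply \eqref{eq:count} and \eqref{eq:sampling}. This gives
\[
\bE\Big|\int f(t)\widehat Z(t,k)\dd t\Big|^2\lesssim\sum_{n_{12}=k}\frac{|\widehat f(-\omega_1-\omega_2)|^2}{\jb{n_1}^2\jb{n_2}^2}\lesssim\jb k^{-2+\eps}\|f\|_{L^2}^2.
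\]
By (G3), we may replace the Wick product in the lemma by the ordinary product with $Q^*$, and then condition on $Q^*$. Distinct Fourier modes of $Z$ are orthogonal. So the claim follows from the last display with $f=g\,\widehat{Q^*}(\cdot,n)$ and $k-n$ in place of $k$.
\end{proof}

The renormalization multiplier can be written as
\[
\cM_{N,R}f=\int V_R(h)\,\bE[\tau_hP_Nz\cdot P_Nz]\,\tau_hf\dd h.
\]
Hence (G4) gives
\begin{equation}\label{eq:wick}
F_{N,R}(z)=P_N\big[(V_R*q_N(z))\diamond P_Nz\big].
\end{equation}
Let $y_{N,R}^t=-\I[1_{[0,t]}F_{N,R}(z)]$ and $y_{N,R}=y_{N,R}^T$.

\begin{lemma}[Cubic object]\label{lem:cubic}
Uniformly in $N$ and $t,t'\in[0,T]$,
\[
\bE\|F_{N,R}(z)\|_{X^{\eta-1,-b}}^2+\bE\|y_{N,R}^t(t')\|_{L^2}^2\lesssim R^{-3\alpha/2}.
\]
\end{lemma}

\begin{proof}
For $|g|\le1$, Lemma \ref{lem:white} and \eqref{eq:V} give
\[
\bE\Big|\int_0^Tg(t)\,\widehat{F_{N,R}(z)}(t,k)\dd t\Big|^2\lesssim R^{-2\alpha-2+\eps}\sum_{|k-n|\lesssim R}\jb n^{-2}\lesssim\frac{R^{1-2\alpha+\eps}}{(R+|k|)^2}.
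\]
For the first term take $g=e^{-i\lambda t}$ and integrate in $\lambda$, using $b>\frac12$. For the second take $g$ to be the sine in the Duhamel integral times its time cutoffs. Both terms are then $\lesssim R^{1-2\alpha+\eps}\sum_k\jb k^{2\eta-2}(R+|k|)^{-2}\lesssim R^{2\eta-2\alpha+\eps}$.
\end{proof}

\subsection{Quartic, quintic, and septic objects}
A \emph{cubic wave at scale $K$} is the image of $y_N$, or of $R^{3\alpha/4}y_{N,R}$, under a multiplier at scale $K$. The scales $N$ and $R$ are arbitrary.

\begin{proposition}\label{prop:objects}
Let $Y,Y'$ be cubic waves at scale $K$. For every $p<\infty$, the random variables
\[
\|\zeta\|_{L^2\cB},\qquad\|\zeta Y\|_{L^2\cB},\qquad\|\zeta YY'\|_{L^2\cB},\qquad\|ZY\|_{X^{-1/2,-b}}
\]
have $L^p(\Omega)$-norm $\lesssim K^\eps$.
\end{proposition}

\begin{proof}
\emph{Step 1: Contractions.} We claim that
\begin{equation}\label{eq:contractions}
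\bE|Y(t,x)|^2\lesssim1,\qquad\bE|\partial_\zeta Y(t,x)|^2\lesssim K^\eps,\qquad\bE\|\partial_{\zeta_1}\partial_{\zeta_2}Y(t)\|_{H^{-1/2}}^2\lesssim K^\eps.
\end{equation}
The first bound follows from Lemma \ref{lem:cubic} and translation invariance. For the others, insert \eqref{eq:wick} into the Duhamel integral and integrate in time. We obtain $Y=\sum a_3\,e^{in_{123}\cdot x}\gamma_{\bn_1}\diamond\gamma_{\bn_2}\diamond\gamma_{\bn_3}$, with a symmetric kernel satisfying
\[
|a_3(t;\bn_1,\bn_2,\bn_3)|\lesssim\frac{1\{|n_{123}|\lesssim K\}}{\jb{n_{123}}\jb{n_1}\jb{n_2}\jb{n_3}}\sum_\pm\frac1{\jb{\omega_1+\omega_2+\omega_3\pm\jb{n_{123}}}}.
\]
The derivation $\partial_\zeta$ replaces a factor $e^{in\cdot x}\gamma_\bn$ by a number which is independent of $x$ and of size at most $\jb n^{-1}1\{|n|\lesssim K\}$. So the kernel $a_2$ of $\partial_\zeta Y$ is supported in $|n_{12}|\lesssim K$ and satisfies
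\[
|a_2|\lesssim\frac1{\jb{n_1}\jb{n_2}}\sum_{\pm,\pm}\ \sum_{|n_3|\lesssim K}\frac{\jb{n_3}^{-2}\jb{n_{123}}^{-1}}{\jb{\omega_1+\omega_2\pm\jb{n_3}\pm\jb{n_{123}}}}\lesssim\frac{K^\eps}{\jb{n_1}\jb{n_2}\jb{n_{12}}}.
\]
Here the phase ranges over $O(K)$ unit intervals, and we applied the first bound in \eqref{eq:count} on each. By \eqref{eq:sums}, $\sum|a_2|^2\lesssim K^\eps\sum_{|k|\lesssim K}\jb k^{-3}$, which is the second claim. Contracting once more gives a kernel $a_1$ supported in $|n_1|\lesssim K$, with
\[
|a_1|\lesssim\frac{K^\eps}{\jb{n_1}}\sum_{|n_2|\lesssim K}\frac1{\jb{n_2}^2\jb{n_{12}}}\lesssim\frac{K^\eps}{\jb{n_1}}.
\]
This gives the third claim.

\emph{Step 2: One Gaussian factor.} If $Q$ has frequencies $\lesssim K$, then (G3) and \eqref{eq:sums} give, at each time,
\begin{equation}\label{eq:onewick}
\bE\|\zeta\diamond Q\|_{H^{-1/2}}^2\lesssim\sum_n\sum_{|k|\lesssim K}\frac{\bE|\widehat Q(n)|^2}{\jb k\jb{k-n}^2}\lesssim K^\eps\,\bE\|Q\|_{L^2}^2.
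\end{equation}
Let $Q\in\{1,Y,YY'\}$. By \eqref{eq:contractions}, the Leibniz rule, and (G1), both $Q$ and $\partial_\zeta Q$ have second moments $\lesssim K^\eps$ at each point. So (G4) yields $\bE\|\zeta Q(t)\|_{H^{-1/2}}^2\lesssim K^\eps$. By translation invariance and (G1), $\|\Pi_J(\zeta Q)(t,x)\|_{L^p(\Omega)}\lesssim J^{1/2}K^\eps$. Bernstein's inequality from $L^p_x$ to $L^\infty_x$ costs $K^{3/p}$. Taking $p$ large and summing over $J\lesssim K$ proves the first three bounds.

\emph{Step 3: Two Gaussian factors.} Applying (G4) twice gives
\[
ZY=Z\diamond Y+\zeta_1\diamond\partial_{\zeta_2}Y+\zeta_2\diamond\partial_{\zeta_1}Y+\partial_{\zeta_1}\partial_{\zeta_2}Y.
\]
The last three terms are bounded in $L^2H^{-1/2}$ by \eqref{eq:contractions} and \eqref{eq:onewick}. For the first, use Lemma \ref{lem:white} with $\widehat U=1$ and $g=e^{-i\lambda t}$:
\[
\bE\|Z\diamond Y\|_{X^{-1/2,-b}}^2\lesssim\sum_{|k|,|n|\lesssim K}\jb k^{-1}\jb{k-n}^{-2+\eps}\,\bE\|\widehat Y(\cdot,n)\|_{L^2_t}^2\lesssim K^\eps.
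\]
Higher moments follow from (G1).
\end{proof}

\section{Random operator estimates}\label{sec:operators}

\subsection{Multiplication by the Wick square}

\begin{proposition}\label{prop:matrix}
Let $\|Z\|_{\mathrm{op}}$ be the supremum of $|\int_0^T\!\int Zfg|$ over all $f,g$ in the unit ball of $X^{1/2,b}$ with frequencies $\lesssim K$. Then $\|Z\|_{\mathrm{op}}$ has $L^p(\Omega)$-norm $\lesssim K^\eps$ for every $p<\infty$.
\end{proposition}

\begin{proof}
Splitting according to the sign of the time frequency, write
\[
f=\sum_\pm\int e^{it(\lambda\pm\jb\nabla)}\jb\nabla^{-1/2}f_{\pm,\lambda}\,\frac{\mathrm d\lambda}{\jb\lambda^b},\qquad\sum_\pm\int\|f_{\pm,\lambda}\|_{L^2}^2\dd\lambda\lesssim1,
\]
and do the same for $g$. Since $\jb\lambda^{-b}\in L^2$, the inequalities of Cauchy--Schwarz and Minkowski reduce the claim to moment bounds, uniform in $\lambda$ and the signs, for the operator norm of
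\[
\mathsf H(n_3,n_4)=\jb{n_3}^{-1/2}\jb{n_4}^{-1/2}\int_0^Te^{it(\lambda\pm\jb{n_3}\pm\jb{n_4})}\widehat Z(t,-n_{34})\dd t,\qquad|n_3|,|n_4|\lesssim K.
\]

Let $(\zeta_1^*,\zeta_2^*)$ be an independent copy of $(\zeta_1,\zeta_2)$ and put $\zeta_j^\pm=(\zeta_j\pm\zeta_j^*)/\sqrt2$. Then $Z=\bE^*[\zeta_1^+\zeta_2^-+\zeta_1^-\zeta_2^+]$, and the fields with different signs are independent. By Jensen's inequality we may therefore replace $Z$ by $\zeta_1\zeta_2^*$. Fix the signs in $\bn_1,\bn_2$ and separate real and imaginary parts. This leaves finitely many matrices $\sum_{n_1,n_2}g_{n_1}g^*_{n_2}\mathsf h(n_1,n_2,n_3,n_4)$ with independent standard real Gaussians, where all $|n_j|\lesssim K$ and
\[
|\mathsf h|\lesssim\frac{1\{n_{1234}=0\}}{\jb{n_1}\jb{n_2}\jb{n_3}^{1/2}\jb{n_4}^{1/2}}\,\Big\langle\lambda+\sum_{j=1}^4\pm_j\jb{n_j}\Big\rangle^{-1}.
\]

Apply \eqref{eq:nck} first in $g$ and then in $g^*$. Up to a factor $\log(2K)$, it remains to bound the norms of $\mathsf h$ as a matrix in the four groupings
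\[
n_3\to(n_1,n_2,n_4),\qquad(n_1,n_2,n_3)\to n_4,\qquad(n_1,n_3)\to(n_2,n_4),\qquad(n_2,n_3)\to(n_1,n_4).
\]
By symmetry we treat the first and the third. In the first, different $n_3$ give columns with disjoint supports. By \eqref{eq:count}, applied to the sum over $n_1$, the squared norm is
\[
\sup_{n_3}\sum_{n_1,n_2,n_4}|\mathsf h|^2\lesssim\sup_{n_3}\sum_{n_4}\jb{n_4}^{-1}\jb{n_{34}}^{-2+\eps}\lesssim K^\eps.
\]
The third matrix is block diagonal, with blocks indexed by $k=n_{13}=-n_{24}$. By \eqref{eq:sums}, the squared Hilbert--Schmidt norm of each block is $\lesssim(\sum_{|n|\lesssim K}\jb n^{-2}\jb{k-n}^{-1})^2\lesssim K^\eps$.
\end{proof}

\subsection{Sine cancellation}
Define the random operator
\[
\cL_{N,K}\chi=D_K\big(z,\I[P_N(\chi\,P_Nz)]\big).
\]

\begin{proposition}\label{prop:sine}
For every $p<\infty$, the random variables
\[
\|q_{2K}(z)-q_K(z)\|_{L^2H^{-4}}\qquad\text{and}\qquad\|\cL_{N,K}\|_{L^2H^4\to L^2H^{-4}}
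\]
have $L^p(\Omega)$-norm $\lesssim K^{-1/2}$.
\end{proposition}

\begin{proof}
By (G2) and \eqref{eq:sums}, each Fourier coefficient of $q_{2K}(z)-q_K(z)$ has second moment $\lesssim K^{-1}$. With (G1), this proves the first claim.

Next, $\widehat{\cL_{N,K}\chi}(t,k)=\sum_{k'}\int_0^t\mathcal K(t,t',k,k')\widehat\chi(t',k')\dd t'$, where
\[
\mathcal K=\sum_nm_K(n,k-n)\rho_N(n)\rho_N(n-k')\frac{\sin((t-t')\jb n)}{\jb n}\,\widehat z(t,k-n)\,\widehat z(t',n-k').
\]
We bound the operator norm by the Hilbert--Schmidt norm. By (G1), it suffices to show that $\int_0^t\bE|\mathcal K|^2\dd t'\lesssim\jb k^2K^{-1}$. The variance of $\mathcal K$ is $\lesssim K^{-1}$, again by (G2) and \eqref{eq:sums}.

The mean vanishes unless $k'=k$. In that case put $s=t-t'$, $\omega=\jb n$, $\omega'=\jb{k-n}$, and $m(n)=m_K(n,k-n)\rho_N(n)\rho_N(k-n)$. Since $m(n)=m(k-n)$, symmetrization gives
\[
\bE\mathcal K=\sum_nm(n)\frac{\sin(s\omega)\cos(s\omega')}{\omega\omega'^2}=\frac14\sum_\pm\sum_nm(n)\frac{\omega\pm\omega'}{\omega^2\omega'^2}\sin\big(s(\omega\pm\omega')\big).
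\]
As $|\omega-\omega'|\le|k|$, the sum with the minus sign is $O(|k|K^{-1})$ by \eqref{eq:sums}.

In the sum with the plus sign, the coefficients are $\lesssim K^{-1}(\omega^{-2}+\omega'^{-2})$. If $|\omega+\omega'-j|\le1$, then $\omega$ and $\omega'$ both equal $j/2+O(\jb k)$. The coefficients with this property therefore have total mass $\lesssim\jb kK^{-1}$. Only $O(K)$ integers $j$ occur. By duality and \eqref{eq:sampling}, this sum has norm $\lesssim\jb kK^{-1/2}$ in $L^2_s(0,T)$.
\end{proof}

\section{Proof of the master estimate}\label{sec:proof}

\subsection{The random constant}
Given $N,R,J$, let $L=\min(N,R^\ell)$. Let $\widetilde z=P_{C_*JL}P_Nz$, where $C_*$ is a large dyadic constant. For $h\in\bT^3$, consider the following waves at scale $JL$:
\[
\text{Gaussian: }\ \tau_hP_Lz,\ \widetilde z;\qquad\qquad\text{cubic: }\ P_Ly_N,\ \tau_hP_Ly_N.
\]
Let $\Theta_{R,J}(h)$ be $1$ plus the sum of the finitely many quantities in Propositions \ref{prop:objects} and \ref{prop:matrix} that can be formed from them. Its $L^p(\Omega)$-norm is $\lesssim(RJ)^\eps$, uniformly in $h$ and $N$.

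Let $A_N$ be the least $A\ge2$ such that, for all $J,K,R$,
\begin{gather}
\|z\|_{L^\infty H^{-1/2-\delta/2}}\le A,\qquad\|q_{2K}(z)-q_K(z)\|_{L^2H^{-4}}+\|\cL_{N,K}\|\le AK^{-1/4},\label{eq:A1}\\
\|F_{N,R}(z)\|_{X^{\eta-1,-b}}+\max_{t\in R^{-\ell}\bZ\cap[0,T]}\|y_{N,R}^t\|_{L^4L^4}+K^{-2\delta}\|D_K(z,y_{N,R})\|_{L^2H^{-4}}\le AR^{-\alpha/2},\label{eq:A2}\\
\int|V_R(h)|\,\Theta_{R,J}(h)\dd h\le AR^{-\alpha}(RJ)^{\delta/2}.\label{eq:A3}
\end{gather}
The norm of $z$ has all moments. For every other quantity, the moment bounds of Sections \ref{sec:objects} and \ref{sec:operators} beat the right-hand side by a fixed power of each of the scales $J,K,R$ on which it depends. For $D_K(z,y_{N,R})$ we use Proposition \ref{prop:objects} and $\cB\subset H^{-4}$. For the maximum we use Lemma \ref{lem:cubic}, translation invariance, and (G1); it costs a factor $R^{\ell/p}$, which is harmless for large $p$. For \eqref{eq:A3} we use Minkowski's inequality and \eqref{eq:V}. Summing over the dyadic scales shows that $\sup_N\bE A_N^p<\infty$.

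The remaining arguments are deterministic. We write $A=A_N$. The bound for $S\psi$ in Proposition \ref{prop:master}(i) follows from \eqref{eq:strichartz}, \eqref{eq:DK}, and \eqref{eq:A1}.

\subsection{A crude bound}

\begin{lemma}\label{lem:crude}
Let $g=P_N(\chi\,P_Nz)+e$, where $\|\chi\|_{L^2H^4}+\|e\|_{L^2L^2}\le R^8$. Then
\[
\|g\|_{L^2H^{-1/2-\delta/2}}\lesssim AR^8,\qquad\|D_K(z,\I[1_\cJ g])\|_{L^2H^{-4}}\lesssim AR^8K^{-1/4}.
\]
\end{lemma}

\begin{proof}
The first bound is \eqref{eq:crude}. In the second, the contribution of $\chi$ is $\cL_{N,K}(1_\cJ\chi)$, which is controlled by \eqref{eq:A1}. For $e$, use $\|\I[1_\cJ e]\|_{L^\infty H^1}\lesssim R^8$ and \eqref{eq:DK}.
\end{proof}

We will combine this with sharper bounds through \eqref{eq:interpolation} and through
\begin{equation}\label{eq:mean}
\min\big(R^{-\alpha/4}K^{2\delta},\,R^8K^{-1/4}\big)\le R^{-\alpha/8}K^{-2\eta}.
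\end{equation}
To see \eqref{eq:mean}, take the geometric mean with weights $1-10\eta$ and $10\eta$.

For $L\le N$, define
\[
\cM^L_{N,R}f=\int V_R(h)\,\bE[\tau_hP_Lz\cdot P_Nz]\,\tau_hf\dd h,
\]
so that $\cM_{N,R}^N=\cM_{N,R}$. Its symbol is $\sum_k\widehat V_R(n-k)\rho_L(k)\rho_N(k)\jb k^{-2}$, a sum of $O(R^3)$ terms with $|n-k|\lesssim R$. Hence, for $L\le N\le M$ and all $s$,
\begin{equation}\label{eq:M}
\|\cM_{N,R}\|_{H^{s-2}\to H^s}+L^2\|\cM_{N,R}-\cM^L_{N,R}\|_{H^s\to H^s}+N^2\|\cM_{M,R}-\cM_{N,R}\|_{H^s\to H^s}\lesssim R^3.
\end{equation}

\subsection{The cubic object}
By \eqref{eq:A1} and telescoping, $\|q_N(z)\|_{L^2H^{-4}}\lesssim A^2$. Up to a factor $A^C$, Lemma \ref{lem:crude} therefore applies to $F_{N,R}(z)$, with $\chi=V_R*q_N(z)$ and $e=-2P_N\cM_{N,R}P_Nz$. Together with \eqref{eq:A2}, \eqref{eq:interpolation}, and \eqref{eq:mean}, this gives
\begin{equation}\label{eq:y}
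\|F_{N,R}(z)\|_{X^{\eta-1,-b'}}\lesssim A^CR^{-\alpha/4},\qquad\|D_K(z,y_N)\|_{L^2H^{-4}}\lesssim A^CK^{-2\eta},
\end{equation}
where we summed over $R$ in the second bound.

By \eqref{eq:duhamel}, the first bound gives $\|y_{N,R}^t\|_{L^\infty H^\eta}\lesssim A^CR^{-\alpha/4}$ for all $t$. The $L^4$-norm is controlled at the grid points by \eqref{eq:A2}. If $|t-t'|\le R^{-\ell}$, then \eqref{eq:strichartz}, \eqref{eq:duhamel}, and Lemma \ref{lem:crude} give
\[
\|y_{N,R}^t-y_{N,R}^{t'}\|_\St\lesssim R^{-\ell\eta}\|F_{N,R}(z)\|_{L^2H^{-1/2-\delta}}\lesssim A^CR^{-1}.
\]
Summing over $R$ proves $\sup_t\|y_N^t\|_\St\lesssim A^C$.

\subsection{The nonlinearity}
We now prove (ii). Let $v=y_N+w$, $u=z+v$, and
\[
\Gamma=A^C(1+\|w\|_\St)^3(1+\|w\|_W).
\]
We have $G_N(w)=\sum_RP_Ng_R$, where
\begin{equation}\label{eq:gR}
g_R=\big(V_R*(q_N(u)-q_N(z))\big)P_Nz+(V_R*q_N(u))P_Nv-2\cM_{N,R}P_Nv.
\end{equation}

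\emph{Step 1: The Wick square.} Expand
\[
q_{2K}(u)-q_K(u)=q_{2K}(z)-q_K(z)+2D_K(z,y_N)+2D_K(z,w)+D_K(v,v).
\]
We bound these terms by \eqref{eq:A1}, \eqref{eq:y}, the definition of $\|w\|_W$, and \eqref{eq:DK} with $s=s'=\eta$. Telescoping, and estimating $q_1(u)$ directly, we obtain for all $K\le N$
\begin{equation}\label{eq:q}
\|q_K(u)\|_{L^2H^{-4}}+K^\eta\|q_N(u)-q_K(u)\|_{L^2H^{-4}}\lesssim A^C\big(1+\|w\|_W+\|w\|_\St^2\big).
\end{equation}
The same bound holds with $z$ in place of $u$. By \eqref{eq:crude} and \eqref{eq:M}, Lemma \ref{lem:crude} applies to $P_Ng_R$ up to a factor $\Gamma$. Here $e$ comes from the last two terms of \eqref{eq:gR}.

\emph{Step 2: Truncation at the scale $L=\min(N,R^\ell)$.} Let
\[
g_R^\flat=\big(V_R*(q_L(u)-q_L(z))\big)P_Nz+(V_R*q_L(u))P_Lv-2\cM^L_{N,R}P_Lv.
\]
If $L=N$, then $g_R^\flat=g_R$. Otherwise we pass from $g_R$ to $g_R^\flat$ by replacing $q_N$ with $q_L$, $P_Nv$ with $P_Lv$, and $\cM_{N,R}$ with $\cM_{N,R}^L$. Each replacement gains $L^{-\eta}$, by \eqref{eq:q}, the bound on $v$ in $L^\infty H^\eta$, and \eqref{eq:M}, respectively. Thus \eqref{eq:crude} gives
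\begin{equation}\label{eq:error}
\|g_R-g_R^\flat\|_{L^2H^{-1/2-\delta}}\lesssim R^{8-\ell\eta}\,\Gamma\le R^{-1}\Gamma.
\end{equation}

\emph{Step 3: Pointwise products.} Let $\varphi$ have frequencies $\lesssim J$ and satisfy $\|\varphi\|_{X^{1/2,b}}\le1$. In $\iint g_R^\flat\varphi$, all factors other than $P_Nz$ have frequencies $\lesssim JL$. So we may replace $P_Nz$ by $\widetilde z$. Write $z_h=\tau_hP_Lz$ and $v_h=\tau_hP_Lv$. After the replacement, $g_R^\flat$ becomes
\[
\int V_R(h)\Big[2(z_h\diamond\widetilde z)v_h+(z_h\diamond z_h)v_0+\widetilde z\,v_h^2+2z_hv_hv_0+v_h^2v_0\Big]\dd h.
\]
In the first four terms, split each factor $v_h$ or $v_0$ into a cubic wave and a translate of $P_Lw$. Denote the cubic waves by $Y,Y'$ and the translates by $f,f'$, and let $\Theta=\Theta_{R,J}(h)$. Then \eqref{eq:besov}, \eqref{eq:strichartz}, and H\"older's inequality bound all resulting terms:
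\begin{align*}
\Big|\iint ZY\varphi\Big|+\Big|\iint\zeta YY'\varphi\Big|&\lesssim\Theta,\\
\Big|\iint Zf\varphi\Big|+\Big|\iint\zeta Yf\varphi\Big|&\lesssim\Theta\,\|P_Lw\|_{X^{1/2,b}},\\
\Big|\iint\zeta ff'\varphi\Big|&\lesssim\Theta\,\|P_Lw\|_{X^{1/2,b}}\|P_Lw\|_{L^4L^4},\\
\Big|\iint v_h^2v_0\varphi\Big|&\lesssim\|P_Lv\|_{L^4L^4}^3.
\end{align*}
The $X^{1/2,b}$-norm occurs at most once in each line. We have $\|P_Lw\|_{X^{1/2,b}}\lesssim L^\delta\|w\|_W$ and $\|P_Lw\|_{L^4L^4}\lesssim L^\delta\|w\|_\St$, and the second bound also holds for $v$. By \eqref{eq:A3} and $4\ell\delta=\alpha/2$, it follows that
\[
\Big|\iint g_R^\flat\varphi\Big|\lesssim R^{-\alpha}(RJ)^{\delta/2}L^{3\delta}\,\Gamma\le R^{-\alpha/2}J^{\delta/2}\,\Gamma.
\]
By duality, $\|\Pi_Jg_R^\flat\|_{X^{-1/2-\delta,-b}}\lesssim R^{-\alpha/2}J^{-\delta/2}\Gamma$. Sum over $J$ and add \eqref{eq:error}. Then apply \eqref{eq:interpolation}, using the crude bound from Step 1. The result is
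\begin{equation}\label{eq:fine}
\|P_Ng_R\|_{X^{-1/2-\delta,-b'}}\lesssim R^{-\alpha/4}\,\Gamma.
\end{equation}

\emph{Step 4: The product with $z$.} For every $g$, \eqref{eq:DK} and \eqref{eq:duhamel} give
\begin{equation}\label{eq:trivial}
\|D_K(z,\I[1_\cJ g])\|_{L^2H^{-4}}\lesssim AK^{2\delta}|\cJ|^\eta\|g\|_{X^{-1/2-\delta,-b'}}.
\end{equation}
For $g=P_Ng_R$, the left-hand side is $\lesssim R^{-\alpha/4}K^{2\delta}\Gamma$ by \eqref{eq:fine}. It is also $\lesssim R^8K^{-1/4}\Gamma$ by Step 1. Define
\[
\|g\|_\cN=\|g\|_{X^{-1/2-\delta,-b'}}+\sup_{K,\cJ}K^{2\eta}\|D_K(z,\I[1_\cJ g])\|_{L^2H^{-4}}.
\]
Using \eqref{eq:mean} and summing over $R$, we conclude that
\begin{equation}\label{eq:N}
\|G_N(w)\|_\cN\lesssim\Gamma.
\end{equation}
Finally, take the geometric mean of \eqref{eq:trivial} and the bound $K^{-2\eta}\|g\|_\cN$, with weights $\frac14$ and $\frac34$. Together with \eqref{eq:duhamel}, this gives, for every $g$,
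\begin{equation}\label{eq:W}
\|\I[1_\cJ g]\|_W\lesssim A\,|\cJ|^{\eta/4}\,\|g\|_{X^{-1/2-\delta,-b'}}^{1/4}\,\|g\|_\cN^{3/4}.
\end{equation}
Estimates \eqref{eq:N} and \eqref{eq:W} prove (ii).

\subsection{Differences}
Let $N\le M$ and $\Gamma'=(A_NA_M)^C(1+\|w\|_W)^C$.

\emph{Changing $w$.} If $\|f\|_W=1$, then $s\mapsto G_N(w+sf)$ is a polynomial of degree at most three. By \eqref{eq:N}, its $\cN$-norm is $\lesssim\Gamma'$ for $|s|\le1$. By Lagrange interpolation, its coefficients obey the same bound. Hence
\begin{equation}\label{eq:lipschitz}
\|G_N(w')-G_N(w)\|_\cN\lesssim\Gamma'\|w'-w\|_W\qquad\text{if }\|w'-w\|_W\le1.
\end{equation}

\emph{Changing $N$.} Let $(u,u')$ be either $(z,z)$ or $(z+y_N+w,\,z+y_M+w)$. The operator $P_N-P_M$ maps $H^{-1/2-\delta/2}$ to $H^{-1/2-\delta}$ with norm $\lesssim N^{-\delta/2}$. Replacing one factor at a time and using \eqref{eq:crude}, \eqref{eq:M}, and \eqref{eq:q}, we obtain
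\begin{equation}\label{eq:consistency}
\|F_{N,R}(u)-F_{M,R}(u')\|_{L^2H^{-1/2-\delta}}\lesssim\Gamma'R^8\Big(N^{-\delta/2}+\|q_N(u)-q_M(u')\|_{L^2H^{-4}}+\|u-u'\|_{L^\infty L^2}\Big).
\end{equation}
We also note that for every $c>0$ there is $c'>0$ such that
\begin{equation}\label{eq:sumR}
\sum_R\min\big(R^{-\alpha/4},R^8N^{-c}\big)\lesssim N^{-c'}.
\end{equation}

First take $u=u'=z$, with $w=0$ in $\Gamma'$. By \eqref{eq:A1}, the right-hand side of \eqref{eq:consistency} is $\lesssim\Gamma'R^8N^{-\delta/2}$. Together with \eqref{eq:y}, \eqref{eq:sumR}, and \eqref{eq:duhamel}, this yields, for some $c_1>0$,
\[
\|\vec y_N-\vec y_M\|_{L^\infty\cH^\eta}\lesssim\|F_N(z)-F_M(z)\|_{X^{\eta-1,-b'}}\lesssim(A_NA_M)^CN^{-c_1}.
\]
This completes the proof of (i). We may assume $c_1\le1$.

Now take the second pair. For $K\le N$, the function
\[
q_K(u)-q_K(u')=P_K(y_N-y_M)\cdot P_K(u+u')
\]
has $L^\infty L^1$-norm $\lesssim\Gamma'KN^{-c_1}$. By \eqref{eq:q} for $N$ and for $M$, and since $L^1\subset H^{-4}$,
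\[
\|q_N(u)-q_M(u')\|_{L^2H^{-4}}\lesssim\Gamma'\big(K^{-\eta}+KN^{-c_1}\big).
\]
Choose $K\sim N^{c_1/2}$. Then the right-hand side of \eqref{eq:consistency} is $\lesssim\Gamma'R^8N^{-c}$ for both pairs. Subtract the two and use \eqref{eq:fine} and \eqref{eq:sumR} to get
\[
\|G_N(w)-G_M(w)\|_{X^{-1/2-\delta,-b'}}\lesssim\Gamma'N^{-c}.
\]
The $\cN$-norm of this difference is $\lesssim\Gamma'$, by \eqref{eq:N}. Inserting these two bounds, and separately \eqref{eq:lipschitz}, into \eqref{eq:W} proves (iii) for a sufficiently small $\theta=\theta(\beta)>0$. This finishes the proof of Proposition \ref{prop:master}, and with it the proof of Theorem \ref{thm:main}. \qed

\end{document}
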